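\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Sing}{Sing}
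\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title[The Hessian of a cubic fourfold]{The Hessian of a cubic fourfold via its exceptional divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bricalli, Favale and Pirola proved that the Hessian of a general cubic fourfold is singular along a smooth regular surface of general type, with degree $35$, $\chi=56$ and canonical class $3H+\eta$, where $\eta$ has order two. We give a short proof by hand. A $\bP^1$-bundle over the surface is a divisor in a complete intersection in $\bP^5\times\bP^5$, and the invariants follow from the cohomology of line bundles on projective space. We also reprove their theorems on the singularities and the desingularization of the Hessian in every dimension.
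\end{abstract}

\maketitle

\section*{Introduction}

Let $\bK$ be an algebraically closed field of characteristic $0$ and let $f\in\bK[x_0,\dots,x_n]$, $n\geq2$, be a cubic form. Its Hessian matrix $H_f$ is a symmetric matrix of linear forms. The determinant $h_f=\det(H_f)$ defines the Hessian locus $\cH_f\subseteq\bP^n$, and the minors of order $k+1$ define the subscheme
$$\cD_k(f)=\{[x]\in\bP^n\mid \Rank(H_f(x))\leq k\}.$$
The kernels of the matrices $H_f(x)$ form the correspondence
$$\Gamma_f=\{([x],[y])\in\bP^n\times\bP^n\mid H_f(x)\cdot y=0\},$$
which is cut out by $n+1$ equations of bidegree $(1,1)$. We write $\pi:\Gamma_f\to\cH_f$ for the first projection.
\smallskip

In low dimension these objects have a long history, for which we refer to \cite{Dol}. The Hessian of a general cubic surface is a quartic with ten nodes (see \cite{DvG}). For a general cubic threefold, Adler \cite[Appendix IV]{AR} showed that $\Gamma_f$ resolves $\cH_f$ and that $\Sing(\cH_f)$ is a smooth irreducible curve of degree $20$ and genus $26$. Higher dimensions were treated by Bricalli, Favale and Pirola in \cite{BFP24}. The four theorems below are theirs, and our purpose is to give simpler proofs. The first three hold for every $n$.

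\begin{thmA}[The Hessian of a smooth cubic]
If $V(f)$ is smooth, then $\cH_f$ is a reduced hypersurface and $\Sing(\cH_f)=\cD_{n-1}(f)$.
\end{thmA}

\begin{thmB}[Resolution by kernels]
If $f$ is general, then $\Gamma_f$ is a smooth irreducible variety of dimension $n-1$ and $\pi:\Gamma_f\to\cH_f$ is birational.
\end{thmB}

\begin{thmC}[The rank stratification]
If $f$ is general and $1\leq k\leq n$, then $\Sing(\cD_k(f))=\cD_{k-1}(f)$.
\end{thmC}

The main result, which takes most of the work in \cite{BFP24}, concerns $n=5$.

\begin{thmD}[The singular surface for cubic fourfolds]
Let $V(f)\subset\bP^5$ be a general complex cubic fourfold, let $Y=\Sing(\cH_f)$ and let $H$ be the hyperplane class. Then:
\begin{enumerate}[(a)]
\item $Y$ equals $\cD_4(f)$ and is a smooth surface;
\item $Y$ is irreducible, minimal, of general type and of degree $35$, and $K_Y=3H|_Y+\eta$, where $\eta\in\Pic(Y)$ has order exactly two;
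\item $e(Y)=357$, $q(Y)=0$ and $\chi(\cO_Y)=56$.
\end{enumerate}
\end{thmD}

In \cite{BFP24} the class $\eta$ is said to lie in $\Pic^0(Y)$. This has to be read as ``numerically trivial'', because the identity component of $\Pic(Y)$ is zero when $q(Y)=0$.
\smallskip

The original proof of Theorem D (we follow the arXiv version) uses a different tool for each assertion. The emptiness of $\cD_3(f)$ is taken from \cite{RV}, the connectedness of $Y$ from \cite{Tu}, the degree from \cite{HT}, and $e(Y)$ from a formula in Schur $Q$-polynomials \cite{Pra}. The irregularity is found on a family of isotropic spaces over a double cover of $Y$, by applying Bott's theorem to ten terms of a Koszul complex. The non-triviality of $\eta$ rests on a \emph{Magma} computation.

We need none of these, because all the information can be read on the exceptional divisor $E=\pi^{-1}(Y)$. The argument has three steps.
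\begin{itemize}
\item Completing the square gives a local form for $H_f$. It shows that $Y$ and $\Gamma_f$ are smooth and that $E$ is a $\bP^1$-bundle over $Y$.
\item The divisor $E$ is the zero scheme of a discriminant, of bidegree $(5,-2)$. Adjunction then gives $K_Y$.
\item By the Koszul complex of $\Gamma_f$, the sheaves $\cO_Y(d)$ and $\cO_{\bP^5}(d)$ have the same cohomology for $d=2,3,4$. This yields at once $\deg(Y)=21-2\cdot56+126$, $\chi(\cO_Y)=56$ and $\eta\neq0$. Taking $d=0$ gives connectedness and regularity.
\end{itemize}
Only textbook results are used, chiefly generic smoothness, the Koszul complex of a complete intersection, the K\"unneth formula, adjunction, Riemann--Roch and Noether's formula.
\smallskip

Several ingredients have earlier sources. Generic smoothness over the space of cubics, and the bound on $\dim(\Gamma_f)$ obtained from the diagonal, come from \cite{BFP24,BFP25}. For the generic symmetric matrix, the class of the exceptional divisor is computed by Hosono and Takagi \cite[\S2.1]{HoT}. The discriminant line bundle on a symmetric degeneracy locus and its link with the canonical class appear in the work of Debarre and Kuznetsov \cite[\S3.1]{DK}. Computing on a determinantal variety through a Koszul complex on its desingularization is the method of Kempf, Lascoux and Weyman (see \cite{Wey}). The cohomology of $Y$ could also be deduced from the free resolution of the ideal of submaximal minors due to Goto and Tachibana \cite{GT} and J\'ozefiak \cite{Joz}. Working on $E$ spares us the construction of that resolution and the proof of its exactness: we never need to know a differential, or to use a bundle on a Grassmannian.
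\medskip

The paper is organized as follows. Section \ref{SEC:local} contains the local form, and Section \ref{SEC:sing} the proofs of Theorems A, B and C. Section \ref{SEC:exc} studies the divisor $E$. In Section \ref{SEC:surface} we prove Theorem D. We then deduce the projective normality of $Y$ and verify the conjecture of \cite{BFP24} that $\eta$ defines the natural double cover of $Y$.

\section{Cubics and their polar quadrics}
\label{SEC:local}

Set $V=\bK^{n+1}$ and let $\bP^n$ be the space of lines in $V$. We write $S^d$ for the space of forms of degree $d$, $\partial_v$ for the derivative along $v\in V$, and $\Sym_m$ for the space of symmetric matrices of order $m$. We start with three standard facts.

\begin{lemma}
\label{LEM:basic}
Let $f\in S^3$.
\begin{enumerate}[(a)]
\item The expression $v^TH_f(x)y$ is symmetric in $v,x,y\in V$.
\item If $V(f)$ is a smooth cubic, then $H_f(y)y\neq0$ for all $y\neq0$.
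\item For fixed $x\neq0$, the linear map $S^3\to\Sym_{n+1}$, $f\mapsto H_f(x)$, is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The value of a linear form at $x$ is its derivative along $x$, so $v^TH_f(x)y=\partial_v\partial_x\partial_yf$. This proves (a). Euler's identity gives $H_f(y)y=2\nabla f(y)$, whence (b). Finally, $H_f(x)$ is the Hessian matrix of the polar quadric $\partial_xf$, and $\partial_x:S^3\to S^2$ is surjective, as one sees by integrating along $x$.
\end{proof}

In local statements we regard $H_f$ as a matrix of functions, by restricting it to one of the charts $\bA^n=\{x_i=1\}$.

\begin{proposition}
\label{PROP:local}
For general $f$ the following holds. Every point $p\in\bP^n$ at which $H_f$ has corank $r\geq1$ has a neighbourhood $U$ with a morphism $g:U\to\GL_{n+1}$ such that
$$g^TH_f\,g=\begin{pmatrix}A&0\\0&Z\end{pmatrix},$$
where $A$ is invertible on $U$ and $Z:U\to\Sym_r$ is a smooth morphism with $Z(p)=0$. In particular, the locus of corank exactly $r$ is empty or smooth of codimension $\binom{r+1}{2}$.
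\end{proposition}

\begin{proof}
Set $m=\binom{r+1}2$ and let $\Sigma_r\subset\Sym_{n+1}$ be the set of matrices of corank $r$. After a constant change of basis, a given element of $\Sigma_r$ has an invertible upper left block $A$ of order $n+1-r$. On the open subset of $\Sym_{n+1}$ where this block is invertible we have
$$g^T\begin{pmatrix}A&B\\B^T&C\end{pmatrix}g=\begin{pmatrix}A&0\\0&Z\end{pmatrix},\qquad
g=\begin{pmatrix}I&-A^{-1}B\\0&I\end{pmatrix},\qquad Z=C-B^TA^{-1}B.$$
There $(A,B,Z)$ are coordinates and $\Sigma_r=\{Z=0\}$. So $\Sigma_r$ is smooth of codimension $m$.

For each chart $\bA^n$, the map $S^3\times\bA^n\to\Sym_{n+1}$, $(f,x)\mapsto H_f(x)$, has surjective differential by Lemma \ref{LEM:basic}(c). The preimage of $\Sigma_r$ is therefore smooth of codimension $m$. Apply generic smoothness \cite[III.10.7]{Har} to its projection to $S^3$: for general $f$, the scheme $H_f^{-1}(\Sigma_r)\subset\bA^n$ is empty or smooth of codimension $m$. We choose $f$ so that this holds for all $r$ and all $n+1$ charts. Near $p$ this scheme is defined by the $m$ entries $z_{ij}$, $i\leq j$, of $Z$. Their differentials are thus independent at $p$, so $Z$ is smooth near $p$.
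\end{proof}

\section{Singularities of the Hessian loci}
\label{SEC:sing}

\subsection{An arbitrary smooth cubic}
Theorem A comes from differentiating a determinant.

\begin{proof}[Proof of Theorem A]
The cone $\{(x,y)\in V\times V\mid H_f(x)y=0\}$ meets the diagonal, a linear subspace of codimension $n+1$, only at the origin, by Lemma \ref{LEM:basic}(b). So it has dimension at most $n+1$, and $\dim(\Gamma_f)\leq n-1$. Since $\pi^{-1}([x])=\bP(\Ker H_f(x))$, it follows that $h_f\neq0$ and $\dim(\cD_{n-1}(f))\leq n-2$.

Let $[x]\in\cH_f$. Jacobi's formula reads
$$\partial_vh_f(x)=\tr\big(\adj(H_f(x))\,H_f(v)\big).$$
If $[x]\in\cD_{n-1}(f)$, the adjugate matrix is zero, and so is $\nabla h_f(x)$. Otherwise $\Ker H_f(x)$ is a line $\langle y\rangle$. The adjugate is then a non-zero symmetric matrix with columns in $\langle y\rangle$, so it is $\lambda yy^T$ with $\lambda\neq0$. By Lemma \ref{LEM:basic},
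$$\partial_vh_f(x)=\lambda\,y^TH_f(v)y=\lambda\,v^TH_f(y)y$$
is non-zero for some $v$. Hence the scheme $\cH_f$ is singular exactly along $\cD_{n-1}(f)$. As this set has dimension at most $n-2$, the form $h_f$ has no multiple factor.
\end{proof}

\subsection{The general cubic}
Here $f$ is general, and we use the notation of Proposition \ref{PROP:local} at a point $p$ of corank $r$.

\begin{proof}[Proof of Theorem B]
Over $U$ write $y=g\cdot(u,w)$, with $w\in\bK^r$. The equations of $\Gamma_f$ become $Au=0$ and $Zw=0$, so
\begin{equation}
\label{EQ:gamma}
\pi^{-1}(U)\simeq\{(x,[w])\in U\times\bP^{r-1}\mid Z(x)w=0\}.
\end{equation}
For $w\neq0$ the linear map $\Sym_r\to\bK^r$, $M\mapsto Mw$, is surjective. Since $Z$ is smooth, the $r$ equations in \eqref{EQ:gamma} have independent differentials. Thus $\Gamma_f$ is smooth of pure dimension $n-1$.

For $r=1$, \eqref{EQ:gamma} says that $\pi$ is an isomorphism over $\cH_f\setminus\cD_{n-1}(f)$. For $r\geq2$, the locus of corank $r$ has preimage of dimension at most $n-\binom{r+1}2+r-1\leq n-2$. So $\pi$ identifies dense open subsets of $\Gamma_f$ and $\cH_f$. Both are irreducible, because two components of $\cH_f$ would meet in dimension $n-2$, whereas $\Sing(\cH_f)=\cD_{n-1}(f)$ has dimension at most $n-3$.
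\end{proof}

\begin{proof}[Proof of Theorem C]
Let $p\in\cD_k(f)$ and set $j=k-\Rank(H_f(p))$, so that $0\leq j<r$. Then $\cD_k(f)\cap U=Z^{-1}(Q)$, where $Q\subsetneq\Sym_r$ is defined by the minors of order $j+1$. As $Z$ is smooth, $\cD_k(f)$ is smooth at $p$ if and only if $Q$ is smooth at $0$.

If $j=0$, then $Q$ is a reduced point. If $j>0$, that is if $p\in\cD_{k-1}(f)$, then $Q$ contains all the lines $\langle ww^T\rangle$. These span $\Sym_r$, so $T_0Q=\Sym_r$ and $Q$ is singular at $0$. The argument applies equally to the reduced structures, since smooth pullback preserves reducedness.
\end{proof}

\section{The exceptional divisor for $n=5$}
\label{SEC:exc}

From now on $\bK=\bC$, $n=5$ and $f$ is general. Set $\Gamma=\Gamma_f$ and $Y=\cD_4(f)$. Since $\binom42>5$, Proposition \ref{PROP:local} shows that $H_f$ has corank at most two everywhere. Near a point of $Y$ we have
\begin{equation}
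\label{EQ:abc}
Z=\begin{pmatrix}a&b\\b&c\end{pmatrix},\qquad \cH_f=\{ac=b^2\},\qquad Y=\{a=b=c=0\},
\end{equation}
where $a,b,c$ have independent differentials. Hence $Y=\Sing(\cH_f)$ is smooth of pure dimension two. We do not assume that it is non-empty; this will follow from Proposition \ref{PROP:coh}.

On $Y$ the kernels of $H_f$ form a subbundle $\cB\subset V\otimes\cO_Y$ of rank two, and
$$E=\pi^{-1}(Y)=\bP(\cB)\xrightarrow{\ \rho\ }Y$$
is the bundle of lines in $\cB$. It is a smooth divisor in the smooth fourfold $\Gamma$, which is a complete intersection of six divisors of bidegree $(1,1)$ in $\bP^5\times\bP^5$.

\subsection{Two discriminants}
Define the line bundle $\eta=(\det\cB)(2)$ on $Y$.

\begin{proposition}
\label{PROP:classes}
We have
$$\eta^{\otimes2}\simeq\cO_Y,\qquad \cO_\Gamma(E)\simeq\cO_\Gamma(5,-2),\qquad \omega_Y\simeq\eta(3).$$
\end{proposition}

\begin{proof}
Suppose that, on a variety mapping to $\bP^5$, the matrix $H_f$ annihilates a subbundle $\cN\subset V\otimes\cO$ of rank $s$. Then $H_f$ induces an $\cO(1)$-valued symmetric form on $\cF=(V\otimes\cO)/\cN$. The discriminant of this form is a section of
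$$(\det\cF)^{-2}(6-s)\simeq(\det\cN)^{2}(6-s).$$

First take $\cN=\cB$ on $Y$. The form on $\cF$ is non-degenerate, so its discriminant is a nowhere vanishing section $\delta$ of $\eta^{\otimes2}$.

Next take $\cN=\cO_\Gamma(0,-1)$ on $\Gamma$, with fibre $\langle y\rangle$ at $([x],[y])$. The discriminant is a section of $\cO_\Gamma(5,-2)$. It vanishes where $\Ker H_f(x)\neq\langle y\rangle$, that is, on $E$. To find the multiplicity we use \eqref{EQ:gamma} and \eqref{EQ:abc}; by symmetry it suffices to work in the chart $w=(1,t)$. There $\Gamma$ has equations $b=-ct$, $a=ct^2$, so $c$ generates the ideal $(a,b,c)$ of $E$. The columns of $g$ other than the fifth give a frame of $\cF$, in which the discriminant is $c\det(A)$. Its zero scheme is therefore $E$.

Finally, adjunction gives $\omega_\Gamma\simeq\cO_\Gamma$, and then $\omega_E\simeq\cO_E(5,-2)$. The relative tangent bundle of $\rho$ is
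$$T_{E/Y}=\cO_E(0,1)\otimes\big(\rho^*\cB/\cO_E(0,-1)\big)\simeq\rho^*(\det\cB)\otimes\cO_E(0,2).$$
Hence $\rho^*\omega_Y\simeq\omega_E\otimes T_{E/Y}\simeq\rho^*\big((\det\cB)(5)\big)$. Applying $\rho_*$ we get $\omega_Y\simeq\eta(3)$.
\end{proof}

\subsection{Cohomology}
The next statement contains the only cohomological computation of the proof.

\begin{proposition}
\label{PROP:coh}
The following hold:
\begin{enumerate}[(a)]
\item for $d=2,3,4$ and all $i$, we have $h^i(\cO_Y(d))=h^i(\cO_{\bP^5}(d))$;
\item for all $d\geq0$, the restriction $S^d\to H^0(\cO_Y(d))$ is surjective and $H^1(\cO_Y(d))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d\geq0$. Since $\rho$ is a $\bP^1$-bundle, $H^i(\cO_Y(d))=H^i(\cO_E(d,0))$. By Proposition \ref{PROP:classes} there is an exact sequence
\begin{equation}
\label{EQ:ses}
0\to\cO_\Gamma(d-5,2)\to\cO_\Gamma(d,0)\to\cO_E(d,0)\to0.
\end{equation}
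On $\bP^5\times\bP^5$, the sheaf $\cO_\Gamma(k,l)$ has a Koszul resolution with terms
$$\cK_j=\cO(k-j,l-j)^{\oplus\binom6j},\qquad 0\leq j\leq6.$$
In the associated spectral sequence, $H^p(\cK_j)$ contributes to $H^{p-j}(\cO_\Gamma(k,l))$.

A line bundle on $\bP^5$ has cohomology only in degrees $0$ and $5$, and $\cO(-1),\dots,\cO(-5)$ have none. By the K\"unneth formula we may thus discard every $\cK_j$ with $-5\leq l-j\leq-1$. For the two sheaves on $\Gamma$ in \eqref{EQ:ses}, five terms remain:
$$
\begin{array}{c|c|c|c|c}
\text{sheaf} & j & \text{summand of }\cK_j & \text{possible }p & p-j\\ \hline
\cO_\Gamma(d,0) & 0 & \cO(d,0) & 0 & 0\\
 & 6 & \cO(d-6,-6) & 5,\ 10 & -1,\ 4\\ \hline
\cO_\Gamma(d-5,2) & 0 & \cO(d-5,2) & 0,\ 5 & 0,\ 5\\
 & 1 & \cO(d-6,1) & 0,\ 5 & -1,\ 4\\
 & 2 & \cO(d-7,0) & 0,\ 5 & -2,\ 3
\end{array}
$$

\textbf{(a)} If $2\leq d\leq4$, the integers $d-5$, $d-6$, $d-7$ all lie between $-5$ and $-1$, so only the first row has cohomology. Thus $\cO_\Gamma(d-5,2)$ has no cohomology, while $\cO_\Gamma(d,0)$ has that of $\cO_{\bP^5}(d)$. We conclude by \eqref{EQ:ses}.

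\textbf{(b)} Neither $1$ nor $2$ occurs in the last column, so both sheaves have $H^1=H^2=0$. By \eqref{EQ:ses}, $H^1(\cO_E(d,0))=0$ and $H^0(\cO_\Gamma(d,0))$ surjects onto $H^0(\cO_E(d,0))$. Only the first row contributes to $H^0(\cO_\Gamma(d,0))$, so the restriction $S^d\to H^0(\cO_\Gamma(d,0))$ is surjective too.
\end{proof}

\section{The singular surface of the Hessian of a cubic fourfold}
\label{SEC:surface}

\begin{proof}[Proof of Theorem D]
By Proposition \ref{PROP:coh}(a),
$$\chi(\cO_Y(2))=21,\qquad\chi(\cO_Y(3))=56,\qquad\chi(\cO_Y(4))=126.$$
In particular $Y$ is non-empty, and (a) follows from \eqref{EQ:abc}. Proposition \ref{PROP:coh}(b) with $d=0$ shows that $Y$ is connected, hence irreducible, and that $q(Y)=0$. The degree of a surface is the second difference of its Hilbert polynomial, so
$$\deg(Y)=21-2\cdot56+126=35.$$

By Proposition \ref{PROP:classes}, $K_Y=3H|_Y+\eta$ with $2\eta=0$. Hence $K_Y$ is ample, $Y$ is minimal of general type, and $K_Y^2=9\cdot35=315$. We have $\eta\neq0$, because $h^2(\omega_Y)=1$, while $h^2(\cO_Y(3))=0$ by Proposition \ref{PROP:coh}(a).

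Since $3H|_Y-K_Y$ is numerically trivial, Riemann--Roch gives $\chi(\cO_Y)=\chi(\cO_Y(3))=56$. By Noether's formula, $e(Y)=12\cdot56-315=357$.
\end{proof}

\begin{remark}
The proof of Theorem D uses the cubic only through Proposition \ref{PROP:local}, hence only through Lemma \ref{LEM:basic}(c). Evaluation at $x\neq0$ is also surjective on the space of all symmetric $6\times6$ matrices of linear forms. The proof therefore covers the general such matrix as well, a case also considered in \cite{BFP24}.
\end{remark}

We end with two consequences. The first was obtained in \cite{BFP24} with the help of a computer.

\begin{corollary}
The surface $Y$ is projectively normal and lies on no quartic.
\end{corollary}

\begin{proof}
The maps $S^d\to H^0(\cO_Y(d))$ are surjective by Proposition \ref{PROP:coh}(b). For $d=4$ the two spaces have the same dimension, by Proposition \ref{PROP:coh}(a).
\end{proof}

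For $[x]\in Y$, the quadric $\{y^TH_f(x)y=0\}$ has rank four and contains two disjoint families of $3$-planes, each parametrized by $\bP^1$. These families define an \'etale double cover $\tilde Y\to Y$. In \cite{BFP24} this cover is shown to be connected and conjectured to correspond to $K_Y-3H|_Y$. The description of such covers by a square root of the discriminant is known in general (see \cite[\S3]{DK} and \cite[\S2.2]{HoT}); we include the argument in our case.

\begin{corollary}
The cover $\tilde Y\to Y$ is the one associated with $\eta=K_Y-3H|_Y$. In particular, $\tilde Y$ is connected.
\end{corollary}

\begin{proof}
Let $\beta$ be the form on $\cF=(V\otimes\cO_Y)/\cB$ and let $\delta$ be its discriminant. The cover associated with $\eta\simeq(\det\cF)^{-1}(2)$ is the subvariety $\{\sigma^2=\delta\}$ of its total space. The $3$-planes in the quadric over $[x]$ correspond to the isotropic two-dimensional subspaces $L\subset\cF_x$. For such an $L$, the determinant of the pairing between $L$ and $\cF_x/L$ is an element $\sigma_L\in\eta_x$, which depends algebraically on $([x],L)$. In a basis $e_1,\dots,e_4$ with $L=\langle e_1,e_2\rangle$ we have
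$$\beta_x=\begin{pmatrix}0&P\\P^T&*\end{pmatrix},\qquad \sigma_L(e_1\wedge e_2\wedge e_3\wedge e_4)=\det(P),$$
so $\sigma_L^2=\delta(x)$. Hence $\sigma_L$ is constant on each family. Choose the basis with $P=I$ and $*=0$. Exchanging $e_2$ and $e_4$ shows that $L'=\langle e_1,e_4\rangle$ has $\sigma_{L'}=-\sigma_L$. Thus $L\mapsto\sigma_L$ identifies the two families with the two square roots of $\delta(x)$. The cover is connected since $\eta\neq0$.
\end{proof}

\end{document}
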